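\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\BBname}{Bia{\l}ynicki-Birula}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
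\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\bary}{Bar}

\begin{document}

\title{Non-reducedness of the Hilbert scheme of 13 points via linear syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert scheme of points, non-reducedness, apolarity, linkage}

\begin{abstract}
We give an elementary proof of Szachniewicz's theorem that the Hilbert scheme of $13$ points on $\Aff^6$ is non-reduced, including his description of the negative spike. The argument takes place in one affine chart and uses only linear algebra and Nakayama's lemma. We check its hypothesis by hand for an explicit cubic and write down a nilpotent function.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The Hilbert scheme $\Hilb^d_{\Aff^n/\kk}$ parametrises ideals of colength $d$ in $S=\kk[\alpha_1,\dots,\alpha_n]$. Its scheme structure comes from a functor, and nothing in the definition prevents it from having nilpotents. For $n=2$ it is smooth \cite{Fog68}. The first non-reduced examples were found by Jelisiejew \cite{Jel20} and involve thousands of points. Szachniewicz \cite{Sza21} showed that $13$ points on $\Aff^6$ suffice, and generically non-reduced components are now known for $21$ points on $\Aff^4$ \cite{Jel24}.

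The purpose of this paper is to give a short and self-contained proof of the results of \cite{Sza21}. Let $\alpha_i$ act on $\kk[x_1,\dots,x_n]$ as $\partial/\partial x_i$, and write $F^\perp\subseteq S$ for the annihilator of a form $F$. The basic example is the following.

\begin{example}[Corollary \ref{cor:example}]\label{ex:intro}
For $F=x_1x_2x_4-x_1x_5^2+x_2x_3^2+x_3x_5x_6+x_4x_6^2$, the scheme $\Hilb^{13}_{\Aff^6/\kk}$ is non-reduced at the point given by $F^\perp+S_{\geq3}$.
\end{example}

Let $\cB$ be the part of the Hilbert scheme on which the barycenter is the origin. The torus $\Gm$ acts on $\cB$ by dilations. The \emph{negative spike} $V$ at a fixed point $[I]$ is the subscheme of $\cB$ that flows to $[I]$ as $t\to0$. Following \cite{Sza21}, we call $[I]$ a \emph{hedgehog point} if $V$ is zero-dimensional and the weights of $T_{[I]}\cB$ are non-positive and not all zero.

\begin{theorem}[Theorem \ref{thm:hedgehog}]\label{thm:intro1}
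Both $\cB$ and the Hilbert scheme are non-reduced at every hedgehog point.
\end{theorem}

The examples come from cubics in six variables that we call \emph{admissible} (Definition \ref{def:admissible}). These form an open set which contains the cubic above and every cubic that is general enough in the sense of \cite{Sza21}.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro2}
Let $F$ be an admissible cubic and let $I=F^\perp+S_{\geq3}$. Then $[I]\in\Hilb^{13}_{\Aff^6/\kk}$ is a hedgehog point, hence non-reduced, and its negative spike is isomorphic to $\Spec(S/F^\perp)$.
\end{theorem}

These statements contain Theorems 1.3, 1.4 and 1.5 of \cite{Sza21}. Put $X=\Spec(S/F^\perp)$, a Gorenstein scheme of degree $14$. The proof has three steps.
\begin{enumerate}
\item In a family flowing to $[I]$, the quadrics of $F^\perp$ are perturbed by terms of degree at most one. The linear syzygies show that a unique translation removes these terms. Thus $V$ parametrises the subschemes of degree $13$ of $X$.
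\item By duality, such a subscheme is residual to a point of $X$. Hence $V\simeq X$.
\item So the coordinate ring of $V$ vanishes in degrees $\geq4$. By Nakayama's lemma, so does the ring of functions on $\cB$ near $[I]$. The functions of degree one are therefore nilpotent.
\end{enumerate}

We know of two earlier proofs. In \cite{Sza21}, the \BBname{} decomposition of \cite{JS19} and semicontinuity of fibre dimension give Theorem \ref{thm:intro1}. The spike is then bounded from above by computing its tangent space and primary obstructions, and from below by a family whose flatness is proved with relative Macaulay duality. Oszer \cite{Osz26} recovers the description of the spike in a more general setting. He uses the nested Hilbert scheme of $X$ and its socle quotient, a \BBname{} decomposition for deformation functors, and Buchweitz's braid of $T^i$-functors. The proof below needs no obstruction theory, and from the \BBname{} decomposition it takes only the definition of $V$. It also includes the verification of Example \ref{ex:intro}, for which \cite{Sza21} relies on \cite[Lemma 3.6]{Jel18} and on an unprinted computation of a free resolution.

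Several ingredients are not new. The statements, the cubic and the formula \eqref{eq:gamma} for the fractal family are due to Szachniewicz. The comparison of the spike with deformations of the inclusion $\Spec(S/I)\subseteq X$ appears in \cite{Osz26}. The method of negative tangents goes back to \cite{IE78, Jel19, Jel20}. Step (1) is a commutative version of the Poincar\'e--Birkhoff--Witt conditions for filtered deformations of quadratic algebras \cite{BG96}. Step (2) is the simplest case of Gorenstein linkage \cite{PS74}; see \cite[Proposition 5.3]{JRS24} for linkage in families. What we add is the observation that these two steps compute the whole functor of points of $V$ at once, together with the short proof of step (3) and the hand verification of the example.

\subsection{Organization}
Section \ref{sec:prelim} describes an affine chart of the Hilbert scheme and the equations of the spike in it. Section \ref{sec:main} begins with Theorem \ref{thm:intro1}, then carries out steps (1) and (2), and ends with the explicit cubic.

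\section{Preliminaries}\label{sec:prelim}

The field $\kk$ is algebraically closed of characteristic zero. We use the following notation.
\begin{itemize}
\item $B$ is an arbitrary $\kk$-algebra, and $M_B=M\otimes_\kk B$ for a vector space $M$.
\item $\cH=\Hilb^d_{\Aff^n/\kk}$. Its $B$-points are the ideals $\cI\subseteq S_B$ such that $S_B/\cI$ is locally free of rank $d$ over $B$.
\item $I\subseteq S$ is a homogeneous ideal of colength $d$.
\item $\partial_v=\sum v_i\,\partial/\partial\alpha_i$ for $v\in B^n$.
\end{itemize}

\subsection{Hilbert schemes}\label{sub:chart}
Choose monomials $e_1,\dots,e_d$ that form a basis of $S/I$. Let $U(B)$ be the set of ideals $\cI$ for which they form a $B$-basis of $S_B/\cI$. For $f\in S$, the congruence
\[
f\equiv\sum_i c_{f,i}\,e_i \pmod{\cI}
\]
defines functions $c_{f,i}$ on $U$. By the standard construction of the Hilbert scheme (\cite{Hui06}, or \cite[proof of Tag 0B99]{Stacks}), \emph{$U$ is an affine open subscheme of $\cH$ of finite type, and the $c_{f,i}$ generate its coordinate ring}. Since $S=I\oplus\langle e_1,\dots,e_d\rangle$, it suffices to take homogeneous $f\in I$. These generators vanish at $[I]$.

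\subsection{Group actions and the barycenter}
Dilations $t\in B^*$ and translations $v\in B^n$ act on $\cH(B)$ by
\[
t\cdot\cI=\{f(t^{-1}\alpha):f\in\cI\},\qquad v+\cI=\{f(\alpha-v):f\in\cI\}.
\]
The chart $U$ is stable under dilations, so its coordinate ring is $\mathbb{Z}$-graded, with
\begin{equation}\label{eq:degree}
\deg c_{f,i}=\deg f-\deg e_i .
\end{equation}
The barycenter is $\bary(\cI)=\frac1d(\Tr\alpha_1,\dots,\Tr\alpha_n)$, where the traces are those of multiplication on $S_B/\cI$. It satisfies $\bary(t\cdot\cI)=t\bary(\cI)$ and $\bary(v+\cI)=v+\bary(\cI)$. Hence $\cB=\bary^{-1}(0)$ is $\Gm$-stable, and translation gives an isomorphism $\Aff^n\times\cB\simeq\cH$.

The $\alpha_i$ are nilpotent on $S/I$, so $[I]\in\cB$. We write $U\cap\cB=\Spec C$, and $\mm\subseteq C$ for the homogeneous maximal ideal of $[I]$. The tangent space $T_{[I]}\cB$ carries the grading dual to that of $\mm/\mm^2$, so signs are reversed.

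\subsection{The negative spike}
\begin{definition}[{\cite{Sza21}}]
The \emph{negative spike} at $[I]$ is the functor $V$ whose $B$-points are the $\Gm$-equivariant morphisms $\Aff^1_B\to\cB$ that restrict to the constant morphism $[I]$ at $t=0$. We call $[I]$ a \emph{hedgehog point} if
\begin{enumerate}
\item $(T_{[I]}\cB)_{>0}=0$,
\item $T_{[I]}\cB\neq(T_{[I]}\cB)_0$,
\item $V$ is zero-dimensional.
\end{enumerate}
\end{definition}

Let $W\subseteq U$ be the closed subscheme on which every homogeneous $f\in I$ is congruent to a combination of those $e_i$ that have degree less than $\deg f$.

\begin{lemma}\label{lem:spike}
Restriction to $t=1$ identifies $V$ with $\Spec C/(\mm_{\leq0})=W\cap\cB$.
\end{lemma}
\begin{proof}
Take a $B$-point of $V$. The preimage of $U$ is a $\Gm$-stable open subset of $\Aff^1_B$ containing $t=0$, so it is all of $\Aff^1_B$. Thus the point is a graded homomorphism $C\to B[t]$. Such homomorphisms have the form $h\mapsto\varphi(h)t^{\deg h}$, where $\varphi\colon C\to B$ is any homomorphism that kills $C_{<0}=\mm_{<0}$. The condition at $t=0$ says that $\varphi$ also kills $\mm_0$.

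The ideal $(\mm_{\leq0})$ is generated by those $c_{f,i}$, with $f\in I$ homogeneous, that have degree $\leq0$. By \eqref{eq:degree} these are the equations of $W$.
\end{proof}

\subsection{Macaulay duality}\label{sub:duality}
Let $F$ be a non-zero cubic form and $A=S/F^\perp$. Denote the action of $S$ by $\hook$, and define $\int\colon A\to\kk$ by $\int h=(h\hook F)(0)$. Every non-zero polynomial has a derivative with non-zero constant term, so the pairing $(h,h')\mapsto\int hh'$ on $A$ is perfect. Its $B$-linear extension to $A_B$ is then perfect as well. It pairs $A_i$ with $A_{3-i}$. In particular, if $F^\perp$ contains no linear form, then $A$ has Hilbert function $(1,n,n,1)$.

\section{The main example}\label{sec:main}

We begin with the criterion for non-reducedness, which holds for all $n$ and $d$.

\begin{theorem}[Hedgehog point theorem]\label{thm:hedgehog}
Let $[I]$ be a hedgehog point. Choose $N\geq1$ such that the finite-dimensional algebra $C/(\mm_{\leq0})$ vanishes in degrees $\geq N$. Then $C_j$ maps to zero in $C_\mm=\cO_{\cB,[I]}$ for all $j\geq N$. Both $\cB$ and $\cH$ are non-reduced at $[I]$.
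\end{theorem}
\begin{proof}
Fix $r\geq1$ and put $\bar C=C/\mm^r$. This algebra is generated by homogeneous lifts of a basis of $\mm/\mm^2$, so by condition (1) it has no negative degrees. For $j\geq N$ we have $C_j\subseteq(\mm_{\leq0})$, and therefore
\[
\bar C_j=\mm_0\bar C_j=\dots=\mm_0^r\bar C_j=0.
\]
As $r$ is arbitrary, Krull's intersection theorem shows that $C_j$ maps to zero in $C_\mm$.

By conditions (1) and (2) there is a homogeneous $h\in\mm\setminus\mm^2$ of positive degree. In $C_\mm$ we have $h\neq0$ and $h^N=0$. The same holds for the pullback of $h$ to $\cH\simeq\Aff^n\times\cB$.
\end{proof}

From now on $n=6$ and $d=13$. For a cubic $F$ we put $J=F^\perp$ and $A=S/J$. A \emph{linear syzygy} is a relation $\sum z_jq_j=0$ in $S$ with $z_j\in S_1$ and $q_j\in J_2$. A linear map $\ell\colon J_2\to S_1$ is \emph{compatible} if $\sum z_j\ell(q_j)\in J$ for every linear syzygy. By the Leibniz rule, $\partial_v$ is compatible for every $v\in\kk^6$.

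\begin{definition}\label{def:admissible}
The cubic $F$ is \emph{admissible} if $J$ is generated by quadrics and every compatible map is of the form $\partial_v$.
\end{definition}

For such $F$ the Hilbert function of $A$ is $(1,6,6,1)$, and $\dim J_2=15$.

\begin{lemma}\label{lem:rigid}
Suppose that $J$ is generated by quadrics.
\begin{enumerate}
\item If $\partial_v$ vanishes on $J_2$, then $v=0$.
\item Let $F$ be admissible, and let $\kappa\colon J_2\to\kk$ be a linear map with $\sum\kappa(q_j)z_j=0$ for every linear syzygy. Then $\kappa=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $(\partial_vq)(v)=2q(v)$, and the origin is the only common zero of $J_2$.

(2) Suppose that $\kappa\neq0$. The maps $q\mapsto\kappa(q)z$, for $z\in S_1$, form a six-dimensional space of compatible maps, so every $\partial_v$ is among them. Then all derivatives vanish on the $14$-dimensional space of quadrics $\ker\kappa$, which is absurd.
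\end{proof}

\begin{remark}\label{rem:general}
In \cite[Definition 3.2]{Sza21}, a cubic is \emph{general enough} if $A$ has Hilbert function $(1,6,6,1)$, the ideal $J$ has a presentation $S(-3)^{35}\to S(-2)^{15}\to J\to0$, and $\Hom_S(J,A)_{<0}$ is spanned by the $\partial_v$. Such a cubic is admissible. Indeed, the presentation shows that a compatible map extends to a homomorphism $J\to A$ of degree $-1$. We shall never need to know that all syzygies are generated by linear ones.

Admissibility is an open condition. Over the cubics with $J_1=0$ the spaces $J_i$ form vector bundles, and $J$ is generated by quadrics exactly where $S_{i-2}\otimes J_2\to J_i$ is onto for $i=3,4$. Over that open set the linear syzygies form a vector bundle, and the compatible maps form the fibrewise kernel of a map of vector bundles. By Lemma \ref{lem:rigid}(1), admissibility says that this kernel has the least possible dimension, namely six.
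\end{remark}

\subsection{Families flowing to $[I]$}
Fix an admissible cubic $F$ and let $I=J+S_{\geq3}$. Choose the monomials $e_i$ as in Section \ref{sub:chart}. Their span is $E=S_{\leq1}\oplus E_2$, where $S_2=J_2\oplus E_2$. Since $E$ is stable under translations, so is $U$.

Elements of $I$ of degree $\geq3$ impose no condition on $W$. Thus $\cI\in U(B)$ lies in $W(B)$ if and only if there are linear maps $\ell\colon J_2\to(S_1)_B$ and $\kappa\colon J_2\to B$, necessarily unique, such that
\[
q\equiv\ell(q)+\kappa(q)\pmod{\cI}\qquad\text{for all }q\in J_2 .
\]
We have $q(\alpha-v)=q-\partial_vq+q(v)$. Hence $W$ is stable under translations, and translation by $v$ replaces $\ell$ with $\ell+\partial_v$.

Let $Y\subseteq W$ be defined by $\ell=0$ and $\kappa=0$. Since $J_2$ generates $J$, the set $Y(B)$ consists of the ideals in $U(B)$ that contain $J$.

\begin{proposition}\label{prop:translate}
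Every $\cI\in W(B)$ has exactly one translate in $Y(B)$.
\end{proposition}
\begin{proof}
A linear syzygy $\sum z_jq_j=0$ gives
\begin{equation}\label{eq:syz}
\sum z_j\ell(q_j)+\sum\kappa(q_j)z_j\in\cI .
\end{equation}
Write the quadric $\sum z_j\ell(q_j)$ as $q'+e$, with $q'\in(J_2)_B$ and $e\in(E_2)_B$. Modulo $\cI$, the term $q'$ is congruent to a polynomial of degree $\leq1$. Since $\cI\cap E_B=0$, relation \eqref{eq:syz} forces $e=0$. So the components of $\ell$ in a $\kk$-basis of $B$ are compatible. By admissibility and Lemma \ref{lem:rigid}(1), $\ell=\partial_v$ for a unique $v\in B^6$. Thus exactly one translate of $\cI$ has $\ell=0$.

For this translate, \eqref{eq:syz} and $\cI\cap E_B=0$ give $\sum\kappa(q_j)z_j=0$. Applying Lemma \ref{lem:rigid}(2) to the components of $\kappa$, we get $\kappa=0$.
\end{proof}

\subsection{The fractal family}
Let $X=\Spec A$. A point $\beta\in X(B)$ is a $B$-algebra homomorphism $A_B\to B$, written $h\mapsto h(\beta)$. By duality there is a unique $\Gamma_\beta\in A_B$ with $\int\Gamma_\beta h=h(\beta)$ for all $h\in A_B$. Explicitly, choose $g\in A_3$ and $Q_i\in A_2$ with $\int g=1$ and $\int\alpha_iQ_j=\delta_{ij}$. The bases $(1,\alpha_i,Q_i,g)$ and $(g,Q_i,\alpha_i,1)$ are dual, so
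\begin{equation}\label{eq:gamma}
\Gamma_\beta=g(\alpha)+\sum_i\beta_iQ_i(\alpha)+\sum_iQ_i(\beta)\alpha_i+g(\beta).
\end{equation}
The algebras $A_B/(\Gamma_\beta)$ form the fractal family of \cite{Sza21}, taken at $t=1$.

\begin{proposition}\label{prop:link}
Sending $\beta$ to the quotient $A_B/(\Gamma_\beta)$ defines a $\Gm$-equivariant isomorphism $X\to Y$.
\end{proposition}
\begin{proof}
We have $A_B=E_B\oplus Bg$, and $Y(B)$ is the set of ideals of $A_B$ complementary to $E_B$. A $B$-submodule complementary to $E_B$ has the form $B\Gamma$ for a unique $\Gamma$ with $\int\Gamma=1$. By duality, such elements $\Gamma$ correspond bijectively to the $B$-linear forms $\varphi(h)=\int\Gamma h$ with $\varphi(1)=1$.

The submodule $B\Gamma$ is an ideal if and only if each $h\Gamma$ lies in $B\Gamma$. Applying $\int$ shows that this means $h\Gamma=\varphi(h)\Gamma$. Pairing both sides with an arbitrary $h'$, we see that the condition is equivalent to
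\[
\varphi(hh')=\varphi(h)\varphi(h')\qquad\text{for all }h,h'\in A_B ,
\]
that is, to $\varphi\in X(B)$. The resulting bijection $X(B)\to Y(B)$ is natural in $B$. It is equivariant because \eqref{eq:gamma} is homogeneous in $(\alpha,\beta)$.
\end{proof}

\subsection{Description of the spike}
\begin{theorem}\label{thm:main}
Let $F$ be admissible and $I=F^\perp+S_{\geq3}$. The negative spike at $[I]$ is $\Gm$-equivariantly isomorphic to $\Spec(S/F^\perp)$, and $[I]$ is a hedgehog point. In particular, $\cB$ and $\cH$ are non-reduced at $[I]$.
\end{theorem}
\begin{proof}
Each translation orbit in $W(B)$ contains exactly one point of $Y(B)$, by Proposition \ref{prop:translate}. It also contains exactly one point with barycenter zero, that is, one point of $V(B)$, by Lemma \ref{lem:spike}. So $\cI\mapsto-\bary(\cI)+\cI$ is an equivariant isomorphism $Y\to V$. With Proposition \ref{prop:link} this gives $V\simeq X$, or equivalently an isomorphism of graded algebras
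\[
C/(\mm_{\leq0})\simeq A .
\]
Thus $V$ is zero-dimensional and $(\mm/\mm^2)_1\neq0$. Finally, homogeneous elements of $I$ have degree $\geq2$ and the $e_i$ have degree $\leq2$, so by \eqref{eq:degree} the ring $C$ has no negative degrees. Hence $[I]$ is a hedgehog point, and Theorem \ref{thm:hedgehog} applies with $N=4$.
\end{proof}

\subsection{An explicit cubic}
It remains to produce an admissible cubic. In the coordinates $(y_1,y_2,y_3)=(-2x_1,2x_2,2x_4)$ and $(w_1,w_2,w_3)=(x_5,x_3,x_6)$, the cubic of Example \ref{ex:intro} is the member $\lambda=-\frac18$ of the family
\[
F_\lambda=\lambda y_1y_2y_3+w_1w_2w_3+\tfrac12\left(y_1w_1^2+y_2w_2^2+y_3w_3^2\right).
\]

\begin{proposition}\label{prop:example}
The cubic $F_\lambda$ is admissible for $\lambda\neq0,1$.
\end{proposition}
\begin{proof}
Put $a_i=\partial/\partial y_i$ and $b_i=\partial/\partial w_i$. Throughout, $(i,j,k)$ is an arbitrary permutation of $(1,2,3)$.

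\emph{The ideal.} We have $b_i^2\hook F_\lambda=y_i$ and $b_jb_k\hook F_\lambda=w_i$. So $A$ has Hilbert function $(1,6,6,1)$, and we may identify $A_2$ with $\kk[b_1,b_2,b_3]_2$. A basis of $J_2$ is given by the fifteen quadrics
\[
a_i^2,\qquad a_ib_j,\qquad p_i=a_ja_k-\lambda b_i^2,\qquad r_i=a_ib_i-b_jb_k .
\]
Modulo the ideal that they generate, every quadric is a quadric in the $b$'s, and
\[
b_i^2b_m=\lambda^{-1}a_ja_kb_m=0,\qquad a_mb_ib_j=0\quad(m=1,2,3),\qquad a_jb_i^2=0,\qquad a_ib_i^2=b_1b_2b_3 .
\]
Hence the quotient is spanned in degree three by $b_1b_2b_3$, and it vanishes in degree four. Comparing dimensions, we see that $J_2$ generates $J$.

Multiplication by $a_i$ is a map $A_1\to A_2$ that sends $a_j,a_k,b_i$ to $\lambda b_k^2,\lambda b_j^2,b_jb_k$. Its image is $\kk[b_j,b_k]_2$ and its kernel is $K_i=\langle a_i,b_j,b_k\rangle$. Now let $\ell$ be compatible. In the syzygies below, a dot separates a linear form from an element of $J_2$. All products involving $\ell$ are computed in $A_2$.

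\emph{The monomial generators.} The syzygy $b_j\cdot a_i^2=a_i\cdot a_ib_j$ gives
\begin{equation}\label{eq:first}
b_j\,\ell(a_i^2)=a_i\,\ell(a_ib_j)\in\kk[b_j,b_k]_2 .
\end{equation}
Since $b_ja_j=b_ib_k$, the form $\ell(a_i^2)$ involves neither $a_j$ nor $b_i$. By symmetry it does not involve $a_k$. Write $\ell(a_i^2)=s_ia_i+\sigma b_j+\tau b_k$. Then \eqref{eq:first} and its analogue for $k$ give
\[
\ell(a_ib_j)=\lambda^{-1}\sigma a_k+\tau b_i+z,\qquad
\ell(a_ib_k)=\lambda^{-1}\tau a_j+\sigma b_i+z',\qquad z,z'\in K_i .
\]
The syzygy $b_k\cdot a_ib_j=b_j\cdot a_ib_k$ now gives
\[
(\lambda^{-1}-1)\,b_i(\sigma b_j-\tau b_k)=b_jz'-b_kz\in\kk[b_j,b_k]_2 .
\]
As $\lambda\neq1$, we get $\sigma=\tau=0$ and $b_kz=b_jz'$. So there are scalars $u_{ij}$ and $v_i$, the latter independent of $j$, with $\ell(a_ib_j)=u_{ij}a_i+v_ib_j$. The syzygy $a_k\cdot a_ib_j=a_i\cdot a_kb_j$ shows that $u_{ij}=u_{kj}$; call this scalar $u_j$. Subtract from $\ell$ the derivative $\sum_m(v_m\,\partial/\partial a_m+u_m\,\partial/\partial b_m)$. After renaming the $s_i$, we have
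\[
\ell(a_ib_j)=0,\qquad\ell(a_i^2)=s_ia_i ,
\]
and we must show that $\ell=0$.

\emph{The binomial generators.} We use three more syzygies:
\begin{align*}
a_j\cdot p_i&=a_k\cdot a_j^2-\lambda b_i\cdot a_jb_i &&\text{gives}& a_j\,\ell(p_i)&=s_ja_ja_k,\\
a_j\cdot r_i&=a_i\cdot a_jb_i-b_j\cdot a_jb_k &&\text{gives}& a_j\,\ell(r_i)&=0,\\
a_i\cdot r_i&=b_i\cdot a_i^2-b_k\cdot a_ib_j &&\text{gives}& a_i\,\ell(r_i)&=s_ia_ib_i .
\end{align*}
The same equations hold with $j$ and $k$ exchanged, and $K_j\cap K_k=\langle b_i\rangle$. Therefore
\[
\ell(p_i)=s_ja_k+s_ka_j+m_ib_i,\qquad \ell(r_i)=s_ib_i
\]
for some scalars $m_i$. Finally, the syzygy $b_j\cdot p_i-\lambda b_i\cdot r_k=a_j\cdot a_kb_j-\lambda b_k\cdot a_kb_i$ gives
\[
(1-\lambda)s_k\,b_ib_k+m_i\,b_ib_j=0 .
\]
Hence all $s_k$ and $m_i$ vanish, and $\ell=0$.
\end{proof}

\begin{corollary}\label{cor:example}
The conclusions of Theorem \ref{thm:main} hold for the cubic of Example \ref{ex:intro}, for a general cubic in six variables, and for every cubic that is general enough in the sense of \cite{Sza21}. In particular, $\Hilb^{13}_{\Aff^6/\kk}$ is non-reduced.
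\end{corollary}
\begin{proof}
All these cubics are admissible, by Proposition \ref{prop:example} and Remark \ref{rem:general}.
\end{proof}

\begin{remark}
For $F_\lambda$ we can name a nilpotent function. Take the basis of $S/I$ formed by $1$, the six variables and the six quadratic monomials in the $b$'s. Let $c$ be the function on $U$ given by the coefficient of $a_1$ in the expansion of $a_1^2$, and put
\[
\nu=13\,c-2\Tr(a_1).
\]
A translation with $a_1$-coordinate $v$ adds $2v$ to $c$ and $13v$ to $\Tr(a_1)$. So $\nu$ is translation invariant, and it is the pullback of an element of $C_1$. By Theorem \ref{thm:hedgehog} with $N=4$, we have $\nu^4=0$ in $\cO_{\cH,[I]}$.

On $Y$ we have $c=0$. The trace of $a_1$ is $0$ on $A_B$ and $a_1(\beta)$ on $B\Gamma_\beta$, so it is $-a_1(\beta)$ on the quotient. Thus $\nu$ restricts to the non-zero function $2a_1$ on $Y\simeq\Spec A$, and $\nu\neq0$ in $\cO_{\cH,[I]}$.
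\end{remark}

\end{document}
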